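# A short proof of Jonasson's mixing bounds for the interchange process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonasson bounded the mixing time of the interchange process on regular and random trees, on the largest component of critical and supercritical random graphs, on expanders and on the hypercube. We derive all seven parts of his theorem from three elementary lemmas. The proof uses no representation theory, no octopus inequality, no delocalization of eigenvectors and no hitting-time estimates for cards.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges, with one card on each vertex. In one step, a uniform edge is chosen and its two cards are swapped with probability $1/2$. Let $X_t(x)$ be the position at time $t$ of the card that started at $x$, and let $\nu_t$ be the law of the permutation $X_t$. With $\pi$ the uniform law, put
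$$\tau_{\rm mix}=\min\{t:\|\nu_t-\pi\|_{TV}\le\tfrac14\},\qquad \hat\tau=\min\{t:\|\nu_t/\pi-1\|_{L^2(\pi)}\le\tfrac12\}.$$
By Cauchy–Schwarz, $\tau_{\rm mix}\le\hat\tau$. Write $\mathcal C_1$ for the largest component of $G(N,(1+\varepsilon)/N)$.

**Theorem** (Jonasson [15, Theorem 1.4]). *Both $\tau_{\rm mix}$ and $\hat\tau$ satisfy the following bounds.*

| | Graph $G$ | Bounds |
|---|---|---|
| (a) | The first $d$ generations of an $r$-regular tree, $3\le r=O(1)$, or of a supercritical finite-variance Galton–Watson tree conditioned to survive | $\Omega(n^2\log n)$, $O(n^2\log^2n)$ |
| (b) | A uniform labelled tree, or the first $d$ generations of the incipient infinite tree of a critical Galton–Watson process with variance in $(0,\infty)$ | $\Theta(n^{5/2}\log n)$ |
| (c) | $\mathcal C_1$ with $\varepsilon=O(N^{-1/3})$ | $\Theta(n^{5/2}\log n)$ |
| (d) | $\mathcal C_1$ with $\varepsilon\to0$ and $\varepsilon^3N\to\infty$ | $\Theta(n\varepsilon^{-3}\log^2(\varepsilon^2n)\log n)$ |
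| (e) | $\mathcal C_1$ with $\varepsilon=\Theta(1)$ | $\Theta(n\log^3n)$ |
| (f) | A bounded-degree expander | $\Omega(n\log n)$, $O(n\log^3n)$ |
| (g) | The hypercube $\{0,1\}^d$ | $\Omega(n\log^2n)$, $O(n\log^3n)$ |

For random $G$ the bounds hold in probability: for each $\eta>0$ there are constants for which they eventually hold with probability at least $1-\eta$. We write $O_P,\Omega_P,\Theta_P$ for such bounds. This is how "whp" is used in [15], where, for example, a uniform tree "whp" has diameter $\Theta(\sqrt n)$. The dependence on $\eta$ cannot be removed in general (see §4.4). In (d), and in (e) for fixed or convergent $\varepsilon$, we obtain fixed constants with probability $1-o(1)$. Below, *whp* always means probability $1-o(1)$.

### Previous work

Jonasson's upper bounds compare the process [8] with random transpositions, which Diaconis and Shahshahani [9] analysed by representation theory. He also uses a routing theorem for expanders and, in (d), a long probabilistic estimate of congestion. His lower bounds use Wilson's method [22], a delocalization lemma for an unknown eigenvector, and resistance estimates. The delocalization lemma does not cover (e) or all of (d), so these need a separate hitting-time argument.

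Later upper bounds combine representation theory with the octopus inequality of Caputo, Liggett and Richthammer. Alon and Kozma [3] obtained $O(n^2\log n)$ for regular trees and $O(n\log^2n)$ for expanders. Hermon and Salez [14] obtained $O(n\log^2n)$ for the hypercube. Hermon, Kozma and Salez [12, Proposition 3] proved the underlying comparison without loss for arbitrary rates. In terms of the single-card spectral gap $\gamma$, Alon [2] gives $\tau_{\rm mix}=O(\gamma^{-1}\log^2n)$ in general. He obtains $O(\gamma^{-1}\log n)$, the order needed in (b)–(e), conditionally on a conjecture. The Wilson-type lower bounds in [12, 13] still use delocalized eigenvectors.

### What is new

The contribution is the proof. We do not recover the later improvements to (a), (f) and (g).

1. Lemma 1 reduces the upper bounds to an inequality about path metrics. A counting identity replaces the Diaconis–Shahshahani theorem.
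2. Lemma 2 proves that inequality for (d), (e) and (f) at once, by splitting a distance function into its mean and its fluctuation. This replaces the routing theorem and the congestion estimate.
3. Lemma 3 gives every lower bound from an explicit test function. This replaces the eigenvector, resistance and hitting-time arguments.

We quote only facts about the graphs themselves: Cheeger's inequality, standard facts about branching processes and random graphs, and the two structure theorems for the giant component that [15] also uses.

## 2. Upper bounds

Give the edges lengths $a=(a_e)\ge0$. Let $\rho_a$ be the resulting shortest-path distance, and let $\|a\|^2=\sum_ea_e^2$. Define $A=A(G)$ as the least constant such that
$$\frac1{n^2}\sum_{x,y\in V}\rho_a(x,y)^2\le \frac Am\,\|a\|^2\qquad\text{for all }a.$$
Cauchy–Schwarz along a geodesic gives
$$A\le m\operatorname{diam}G.\tag{1}$$

**Lemma 1.** $\hat\tau\le\lceil 40A\,n\log n\rceil$.

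*Proof.* Take $V=[n]$ and let permutations act on $\ell^2(\mathfrak S_n)$ by left multiplication. Identify a probability measure $\nu$ on $\mathfrak S_n$ with the operator $\sum_\omega\nu(\omega)\omega$. Every permutation except the identity has trace zero, so
$$\operatorname{Tr}\nu^*\nu=n!\sum_\omega\nu(\omega)^2=1+\|\nu/\pi-1\|_{L^2(\pi)}^2.\tag{2}$$
Regard each edge as a transposition. Then $\nu_t=Q^t$, where $Q=\frac12I+\frac1{2m}\sum_{e}e$ is self-adjoint with spectrum in $[0,1]$. We must show that $\operatorname{Tr}Q^{2t}\le5/4$.

*Step 1: counting.* With $(k\,k)$ the identity, put
$$T_k=\frac1k\sum_{j\le k}(j\,k),\qquad \Delta=\sum_{k=1}^n(I-T_k).$$
The $T_k$ are self-adjoint contractions. They commute, because $T_k$ commutes with every permutation of $[k-1]$.

Each permutation $\omega$ has a unique factorization $(j_n\,n)\cdots(j_1\,1)$ with $j_k\le k$: necessarily $j_n=\omega(n)$, and we continue by induction. Hence, for $J\subseteq[n]$, the product $\prod_{k\in J}T_k$ is the uniform measure on a set of $\prod_{k\in J}k$ permutations. By (2),
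$$\operatorname{Tr}\prod_{k\in J}T_k^2=\prod_{k\notin J}k,\qquad\text{and so}\qquad \operatorname{Tr}\prod_{k=1}^n(T_k^2+\theta I)=\prod_{k=1}^n(1+\theta k).$$

Set $\beta=10\log n\ge4$ and $\theta=e^{-\beta/2}=n^{-5}$. Then $e^{-\beta(1-z)}\le z^2+\theta$ for $z\le1$, since the left side is at most $\theta$ for $z\le\frac12$ and at most $z^2$ for $\frac12\le z\le1$. Diagonalizing the $T_k$ simultaneously gives
$$\operatorname{Tr}e^{-\beta\Delta}\le\prod_{k=1}^n(1+\theta k)\le e^{1/n^3}<\tfrac54.\tag{3}$$

*Step 2: comparison.* Given $f\in\ell^2(\mathfrak S_n)$, put $a_e=\|f-ef\|$, so that $\langle f,(I-Q)f\rangle=\|a\|^2/(4m)$. The transposition $(x\,y)$ is a product of the edges of any simple path from $x$ to $y$, each used at most twice. Permutations are isometries, so
$$\|f-(x\,y)f\|\le2\rho_a(x,y).$$
Let $\Delta'$ be the conjugate of $\Delta$ by a uniform random permutation. The transpositions in $\Delta$ have total weight at most $n-1$, and conjugation makes each of them uniform. Therefore
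$$\mathbb E\langle f,\Delta'f\rangle\le\frac1{2n}\sum_{x,y}\|f-(x\,y)f\|^2\le 8nA\,\langle f,(I-Q)f\rangle.$$
Let $(f_i)$ be an orthonormal eigenbasis of $I-Q$, with eigenvalues $\lambda_i$. For $t\ge4nA\beta$, Jensen's inequality gives
$$\operatorname{Tr}Q^{2t}\le\sum_ie^{-2t\lambda_i}\le\sum_ie^{-\beta\,\mathbb E\langle f_i,\Delta'f_i\rangle}\le\mathbb E\sum_i\langle f_i,e^{-\beta\Delta'}f_i\rangle=\operatorname{Tr}e^{-\beta\Delta}.$$
Now apply (3). ∎

The factorization in Step 1 is the Fisher–Yates shuffle, and the $kT_k-I$ are the Jucys–Murphy elements. The operator $I-\Delta/n$ is the one-sided transposition shuffle, whose spectrum was computed in [5]; we do not need that spectrum. The use of paths in Step 2 follows Diaconis and Saloff-Coste [8].

A connected multigraph $K$ with $M\ge2$ edges is an *$\alpha$-expander* if every vertex set with degree sum $s\le M$ has at least $\alpha s$ edges leaving it. By Cheeger's inequality, the lazy random walk on $K$ then has spectral gap at least $\alpha^2/4$. Its stationary law is $p(u)=\deg_K(u)/2M$. We use two standard consequences [17, Chapters 12–13]. First, after $r=\lceil4\alpha^{-2}\log 4M\rceil$ steps from any start, the law of the walk is at least $p/2$ pointwise. Second, every function $\phi$ with $p$-mean $\bar\phi$ satisfies
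$$\sum_{u}\deg_K(u)\,(\phi(u)-\bar\phi)^2\le\frac2{\alpha^2}\sum_{uv\in E(K)}(\phi(u)-\phi(v))^2.\tag{4}$$

**Lemma 2.** *Let $K$ be an $\alpha$-expander with $M$ edges. Suppose $G$ contains a subdivision $H$ of $K$ with $h$ edges, in which each edge of $K$ becomes a path of at most $D$ edges. Suppose each $x\in V$ has a route, meaning a path of at most $D$ edges to a vertex $u(x)$ of $K$. Assume that each edge of $G$ lies on at most $S$ routes, and that at most $S\deg_K(u)$ routes end at each $u$. Then*
$$A\le C_\alpha\, m\left(\frac{SD}n+\frac{h\log^2M}{M^2}\right).$$

*Proof.* Fix $a$ and write $\rho=\rho_a$. For the stationary lazy walk $(W_i)$ on $K$,
$$\sum_{o,u}p(o)p(u)\rho(o,u)\le2\,\mathbb E\rho(W_0,W_r)\le2r\,\mathbb E\rho(W_0,W_1)\le\frac rM\sum_{e\in E(H)}a_e\le\frac{r\sqrt h}M\|a\|.$$
So for some vertex $o$ of $K$, the function $\phi=\rho(o,\cdot)$ has $p$-mean $\bar\phi\le r\sqrt h\,\|a\|/M$. For every $x\in V$,
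$$\phi(x)\le\bar\phi+|\phi(u(x))-\bar\phi|+\rho(u(x),x).$$
By (4) and Cauchy–Schwarz along the subdividing paths, which are edge-disjoint,
$$\sum_x(\phi(u(x))-\bar\phi)^2\le\frac{2S}{\alpha^2}\sum_{uv\in E(K)}\rho(u,v)^2\le\frac{2SD}{\alpha^2}\|a\|^2.$$
Cauchy–Schwarz along the routes gives $\sum_x\rho(u(x),x)^2\le SD\|a\|^2$. Hence
$$\sum_x\phi(x)^2\le C_\alpha\left(\frac{nh\log^2M}{M^2}+SD\right)\|a\|^2.$$
Finally, $\rho(x,y)\le\phi(x)+\phi(y)$ implies $\sum_{x,y}\rho(x,y)^2\le4n\sum_x\phi(x)^2$. ∎

## 3. Lower bounds

For $g:V\to\mathbb R$ let $\mathcal E(g)=\sum_{xy\in E}(g(x)-g(y))^2$. The next lemma is a form of Wilson's second-moment method [22] in which Jensen's inequality replaces the eigenvalue equation. For a version with approximate eigenfunctions, see [19].

**Lemma 3.** *If $g:V\to[0,1]$ takes each of the values $0$ and $1$ at least $w\ge32$ times, then*
$$\tau_{\rm mix}\ge\frac{mw}{4\mathcal E(g)}\log\frac w{32}.$$

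*Proof.* Let $\psi$ be $g$ minus its average, and put $v=\sum_x\psi(x)^2\ge w/2$. The transition matrix $P$ of one card is symmetric, has spectrum in $[0,1]$, and satisfies $\langle\phi,(I-P)\phi\rangle=\mathcal E(\phi)/2m$. Consider
$$Z_t=\sum_x\psi(x)\,\psi(X_t(x)).$$
Jensen's inequality, with $\mathcal E(g)\le m\le mv$, gives
$$\mathbb EZ_t=\langle\psi,P^t\psi\rangle\ge v\left(1-\frac{\mathcal E(g)}{2mv}\right)^t\ge v\,e^{-t\mathcal E(g)/(mv)}.$$

For the variance, use the martingale
$$\mathbb E[Z_t\mid X_0,\dots,X_s]=\sum_x\psi(x)\,\phi_s(X_s(x)),\qquad \phi_s=P^{t-s}\psi.$$
Suppose step $s$ swaps the cards $x,x'$ across the edge $yz$. Compared with no swap, this changes the sum by $\pm(\psi(x)-\psi(x'))(\phi_s(y)-\phi_s(z))$. Since $|\psi(x)-\psi(x')|\le1$, the $s$-th increment has conditional variance at most $\mathcal E(\phi_s)/2m$. Therefore
$$\operatorname{Var}Z_t\le\sum_{j\ge0}\langle\psi,P^{2j}(I-P)\psi\rangle\le v.$$
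Letting $t\to\infty$ shows that under $\pi$ the statistic has mean $0$ and variance at most $v$.

If $t\le\frac{mv}{2\mathcal E(g)}\log\frac v{16}$, then $\mathbb EZ_t\ge4\sqrt v$. By Chebyshev's inequality, the statistic exceeds $2\sqrt v$ with probability at least $3/4$ under $\nu_t$ and at most $1/4$ under $\pi$. So the chain is not mixed at any such $t$. ∎

One test function serves for (b)–(e). Suppose $G$ is obtained from a connected graph $H$ by attaching a rooted tree, called a *bush*, at each vertex. A bush may consist of its root alone. The *weight* of a set of vertices of $H$ is the total size of their bushes.

A path in $H$ is *bare* if its interior vertices have degree 2 in $H$; its ends may coincide. The *first* and *third quarters* of a path $x_0\dots x_{4\ell}$ are $\{x_1,\dots,x_\ell\}$ and $\{x_{2\ell+1},\dots,x_{3\ell}\}$.

**Corollary 4.** *Suppose $H$ has $q$ edge-disjoint bare paths of length $4\ell$. If their first quarters have total weight at least $w\ge32$, and so do their third quarters, then*
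$$\tau_{\rm mix}\ge\frac{mw\ell}{8q}\log\frac w{32}.$$

*Proof.* On each path let $g$ take the values $0,0,1,1,0$ at $x_0,x_\ell,x_{2\ell},x_{3\ell},x_{4\ell}$, and interpolate linearly. Let $g=0$ on the rest of $H$, and make $g$ constant on each bush. Then $\mathcal E(g)=2q/\ell$. Apply Lemma 3. ∎

A single long bare path is the familiar obstacle to mixing of one random walker [6, 11]. Using many at once makes $w$ a power of $n$, which supplies the extra factor $\log n$.

## 4. Proof of the theorem

A bound in probability holds if every subsequence has a further subsequence along which it holds. So we may assume that $\varepsilon N^{1/3}$ converges in (c) and that $\varepsilon$ converges in (e).

We use two classical facts about a critical Galton–Watson process with variance $\sigma^2\in(0,\infty)$. The first is Kolmogorov's estimate [4, Chapter I]:
$$\mathbb P(\text{the tree reaches generation }k)\le C/k.\tag{5}$$
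Second, the total size $Y_j$ of $j$ independent trees is distributed as the hitting time of $-j$ by a centred random walk with step variance $\sigma^2$ [20, Chapter 6]. Kolmogorov's maximal inequality therefore gives
$$\mathbb P(Y_j\le b)\le\sigma^2b/j^2.\tag{6}$$

### 4.1. Parts (f) and (g)

For a bounded-degree expander, Lemma 2 with $K=H=G$ and $S=D=1$ gives $A=O(\log^2n)$.

On the hypercube, join independent uniform vertices $x,y$ by correcting coordinates in order. If coordinate $i$ is corrected, the edge used is uniform among the $m/d$ edges in direction $i$. By Cauchy–Schwarz, $\mathbb E\rho_a(x,y)^2\le d^2\|a\|^2/m$, so $A\le d^2$. Lemma 1 gives both upper bounds.

For the lower bounds, apply Lemma 3. In (f), take the indicator of any $\lfloor n/2\rfloor$ vertices and use $\mathcal E(g)\le m$. In (g), take the first coordinate, for which $w=\mathcal E(g)=n/2$ and $m=nd/2$.

### 4.2. Part (a)

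It suffices to show that $\operatorname{diam}G=O(\log n)$ and that some edge separates $G$ into two parts of size $\Omega(n)$. Then (1) and Lemma 1 give the upper bound. Lemma 3, applied to the indicator of one part, gives the lower bound, since $\mathcal E(g)=1$.

For the regular tree, take any edge at the root.

Now consider a Galton–Watson tree with mean $\mu>1$ and finite variance. Almost surely, for each vertex with infinitely many descendants, the number of its descendants in generation $k$ is asymptotic to a positive multiple of $\mu^k$ [4, Chapter I]. In particular, on survival, $n\asymp\mu^d$ and $\operatorname{diam}G\le2d=O(\log n)$.

On survival the generation sizes tend to infinity, so almost surely some generation contains two vertices with infinitely many descendants. The edge from one of them to its parent is as required. The constants depend on the infinite tree but not on $d$, which gives the bounds in probability.

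### 4.3. Part (b): the incipient infinite tree

This tree has an infinite spine $x_0x_1\dots$. The spine vertices have independent size-biased numbers of children, and the children off the spine start independent critical trees. Each spine vertex has on average $\sigma^2$ such children. Thus generation $k$ has mean size $1+k\sigma^2$, and $n=O_P(d^2)$.

Let $H=x_0\dots x_d$ and $\ell=\lfloor d/4\rfloor$, and fix a small $\eta>0$. By the law of large numbers, whp at least $j=\lceil\eta\ell\rceil$ critical trees hang from the first quarter of $x_0\dots x_{4\ell}$. Consider the first $j$ of them. By (5) and (6), except with probability $O(\eta)$, all have height less than $\ell$ and their total size is at least $\eta^3\ell^2$. The height bound ensures that they lie entirely in $G$. The same argument applies to the third quarter.

Both quarters thus have weight $\Omega_P(d^2)$, so $n=\Theta_P(d^2)$. Corollary 4 with $q=1$ gives the lower bound. Since $\operatorname{diam}G\le2d$, (1) and Lemma 1 give the upper bound.

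### 4.4. Part (b) for the uniform tree, and part (c)

In both models, the surplus $s=m-n+1$ is $O_P(1)$ and $\operatorname{diam}G=O_P(\sqrt n)$. For the tree, see [21]. For $\mathcal C_1$, the estimates $n=\Theta_P(N^{2/3})$ and $s=O_P(1)$ are in [1], and $\operatorname{diam}G=O_P(N^{1/3})$ is in [18]. The upper bounds follow from (1) and Lemma 1.

Label the vertices by $[n]$ uniformly at random. Given $n$ and $m$, the graph is then a uniform connected graph with these parameters. Moreover, $\operatorname{dist}(1,2)=\Omega_P(\sqrt n)$, by a first-moment count:

- In the tree, Cayley's forest formula gives $\mathbb P(\operatorname{dist}(1,2)=j)\le(j+1)/n$.
- In the random graph, for $\eta\le1$, the expected number of paths with between $1$ and $\eta N^{1/3}$ edges is at most $N\sum_{1\le j\le\eta N^{1/3}}(1+\varepsilon)^j=O(\eta N^{4/3})$. But $\mathcal C_1$ has $\Omega_P(N^{4/3})$ pairs of vertices.

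*A long bare path.* Repeatedly delete leaves other than $1$ and $2$. Call the result $H$, and let $k=|V(H)|$. Since $\sum_x(\deg_Hx-2)=2s-2$, at most $2s$ vertices other than $1,2$ have degree different from 2. Cutting at these vertices and at $1,2$ splits $H$ into at most $3s+1$ bare paths.

Each of these has length at most $2\operatorname{diam}G+1$, and their total length is at least $\operatorname{dist}(1,2)$. So $k=O_P(\sqrt n)$, and $H$ has a bare path of length $4\ell$ with $\ell=\Omega_P(\sqrt n)$.

*Its weight.* Condition on $n$ and $H$, where $k\le R\sqrt n$ and $\ell\ge\sqrt n/R$ for a constant $R$. The bushes form a uniform forest on $[n]$ rooted at $V(H)$. Their sizes are therefore those of $k$ independent Poisson(1) Galton–Watson trees conditioned on $Y_k=n$. For these trees [20, Chapter 6],
$$\mathbb P(Y_j=b)=\frac jb\,\mathbb P(\mathrm{Poisson}(b)=b-j).$$
By Stirling's formula, $\mathbb P(Y_k=n)\ge c_Rkn^{-3/2}$, while $\mathbb P(Y_{k-\ell}=b)\le Ckn^{-3/2}$ for all $b\ge n/2$. So for $\eta\le\frac12$, (6) gives
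$$\mathbb P(Y_\ell\le\eta n\mid Y_k=n)\le C_R\,\mathbb P(Y_\ell\le\eta n)\le C_RR^2\eta.$$
The first and third quarters thus have weight $\Omega_P(n)$. Corollary 4 with $q=1$ gives $\tau_{\rm mix}=\Omega_P(n^{5/2}\log n)$.

### 4.5. Part (d)

Define $\mu<1$ by $\mu e^{-\mu}=(1+\varepsilon)e^{-1-\varepsilon}$, and put $\delta=1-\mu\sim\varepsilon$. We use the structure theorem of Ding, Kim, Lubetzky and Peres [10, Theorem 2 and Lemma 3.5], restated in [11, §2.2].

> Take a certain random multigraph $K$ of minimum degree at least 3, the kernel. Form $H$ by replacing its edges with paths of independent lengths, where $\mathbb P(\text{length}>j)=\mu^j$. Attach an independent Poisson($\mu$) Galton–Watson bush to each vertex of $H$. Every isomorphism-invariant property that holds whp for this graph holds whp for $\mathcal C_1$. Moreover, whp the kernel of $\mathcal C_1$ is an $\alpha$-expander with $M\sim2\varepsilon^3N$ edges, for an absolute constant $\alpha>0$.

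Also $n\sim2\varepsilon N$ whp [16, Chapter 5]. Hence $m\sim n\sim M/\delta^2$ and $L:=\log M\sim\log(\varepsilon^2n)$. The graph determines $K$, $H$ and the bushes, so we may check their properties in the model, conditionally on $K$ with $M\to\infty$.

*Lengths and heights.* Whp $h=|E(H)|\le2M/\delta$ by Chebyshev's inequality, and every path has length $O(L/\delta)$ by a union bound. A bush has on average $\mu^j$ vertices in generation $j$, and it is dominated by a critical Poisson tree. By (5), it reaches generation $j+\lceil1/\delta\rceil$ with probability at most $C\delta\mu^j$. Taking $j=\lceil2L/\delta\rceil$ shows that whp all of the at most $h$ bushes have height $O(L/\delta)$.

*Weights.* Let $Y$ be the size of a bush, and put $\theta=\delta^2/4$ and $z=1+\delta/2$. Since $e^{\theta+\mu(z-1)}\le z$, induction on the number of generations gives $\mathbb Ee^{\theta Y}\le z$. The weight $W$ of one path, including its ends, therefore satisfies
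$$\mathbb Ee^{\theta W}\le\sum_{j\ge1}\delta\mu^{j-1}z^{j+1}=\frac{\delta z^2}{1-\mu z}\le5.$$
By Markov's inequality and a union bound, whp every path has weight at most $8L/\delta^2$.

*Upper bound.* Route each vertex to the root of its bush, and then along its path to a nearest vertex of $K$. Lemma 2 applies with $D=O(L/\delta)$ and $S=8L/\delta^2$. Both of its terms are $O(L^2/\delta^3)$. Lemma 1 gives $\hat\tau=O(n\delta^{-3}L^2\log n)$.

*Lower bound.* Let $\ell=\lfloor L/(16\delta)\rfloor$ and $q=\lfloor\sqrt M/2\rfloor$. Each path is longer than $4\ell$ with probability $\mu^{4\ell}\ge M^{-1/2}$, independently. So whp $H$ has $q$ edge-disjoint bare paths of length $4\ell$. Choose them before attaching the bushes.

A bush has mean size $1/\delta$ and variance $\mu/\delta^3$. By Chebyshev's inequality, the first quarters have total weight at least $w=q\ell/(2\delta)$, except with probability at most $4/(q\ell\delta)=o(1)$. The same holds for the third quarters. Since $w=\Omega(\sqrt M/\delta)=\Omega(\sqrt n)$, Corollary 4 gives
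$$\tau_{\rm mix}\ge\frac{m\ell^2}{16\delta}\log\frac w{32}=\Omega(n\delta^{-3}L^2\log n).$$

### 4.6. Part (e)

Here $1+\varepsilon\to c>1$. Whp $n,m=\Theta(N)$, and all other components have size $o(N)$ [16, Chapter 5].

*Upper bound.* We use the structure theorem of Benjamini, Kozma and Wormald [6, §2.2 and Theorem 4.2]. It is stated for uniform random graphs with $(1+o(1))cN/2$ edges, so it applies after conditioning on the number of edges.

> For some $\alpha=\alpha(c)>0$, whp $\mathcal C_1$ has a subgraph $B$ with the following properties. (i) $B$ is an $\alpha$-expander. (ii) For each $j$, at most $me^{-\alpha j}$ components of $\mathcal C_1-V(B)$ meet $j$ or more edges of $\mathcal C_1$. (iii) Each vertex of $B$ is adjacent to at most $1/\alpha$ of these components.

Such a component meets at least as many edges as it has vertices, so by (ii) it has $O(\log n)$ vertices. Route each vertex to $B$ through its own component. By (iii), Lemma 2 applies with $K=H=B$ and $S,D=O(\log n)$.

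There are at most $|V(B)|/\alpha$ components, so for every $k$,
$$n\le|V(B)|\,(1+k/\alpha)+m\sum_{j>k}e^{-\alpha j}.$$
Taking $k$ to be a large constant shows that $|V(B)|=\Omega(n)$, and hence $h=M=\Omega(n)$. Thus $A=O(\log^2n)$, and Lemma 1 gives $\hat\tau=O(n\log^3n)$.

*Lower bound.* Let $p=(1+\varepsilon)/N$. Set aside a set $U$ of $\lfloor bN\rfloor$ vertices, where $b>0$ and $(1-b)c>1$. Expose the graph outside $U$. Whp it has a component $\Gamma$ of size $\Omega(N)$, and whp $\Gamma\subseteq\mathcal C_1$.

Let $k=O(\log N)$. Call a sequence $x_1,\dots,x_k$ of distinct vertices of $U$ a *stick* if the edges meeting it are exactly $x_1x_2,\dots,x_{k-1}x_k$ and one edge from $x_k$ to $\Gamma$. The expected number of sticks is at least
$$(|U|-k)^k\,|\Gamma|\,p^k(1-p)^{kN}\ge Ne^{-Ck}.$$
Distinct sticks are disjoint. The probability that two disjoint sequences are both sticks is $(1-p)^{-k^2}=1+o(1)$ times the product of their probabilities.

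Take $k=4\ell+1$ and $\ell=\lfloor c'\log N\rfloor$, with $c'>0$ small. By Chebyshev's inequality, whp there are at least $q=\lfloor\sqrt N\rfloor$ sticks. Corollary 4, with $H=G$ and $w=q\ell$, gives
$$\tau_{\rm mix}\ge\frac{m\ell^2}8\log\frac{q\ell}{32}=\Omega(n\log^3n).$$
This completes the proof of the theorem. ∎

## References

1. D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997).
2. G. Alon, Spectral comparison on Specht modules and mixing of the interchange process, arXiv:2610.22151.
3. G. Alon and G. Kozma, Comparing with octopi, arXiv:1811.10537.
4. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
5. M. Bate, S. Connor and O. Matheau-Raven, Cutoff for a one-sided transposition shuffle, *Ann. Appl. Probab.* 31 (2021).
6. I. Benjamini, G. Kozma and N. Wormald, The mixing time of the giant component of a random graph, *Random Structures Algorithms* 45 (2014); arXiv:math/0610459.
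7. P. Caputo, T. M. Liggett and T. Richthammer, Proof of Aldous' spectral gap conjecture, *J. Amer. Math. Soc.* 23 (2010).
8. P. Diaconis and L. Saloff-Coste, Comparison techniques for random walk on finite groups, *Ann. Probab.* 21 (1993).
9. P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).
10. J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, Anatomy of a young giant component in the random graph, *Random Structures Algorithms* 39 (2011); arXiv:0906.1839.
11. J. Ding, E. Lubetzky and Y. Peres, Mixing time of near-critical random graphs, *Ann. Probab.* 40 (2012); arXiv:0908.3870.
12. J. Hermon, G. Kozma and J. Salez, Universality of cutoff for the exclusion process, arXiv:2609.31187.
13. J. Hermon and R. Pymar, The exclusion process mixes (almost) faster than independent particles, arXiv:1808.10846.
14. J. Hermon and J. Salez, The interchange process on high-dimensional products, arXiv:1905.02146.
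15. J. Jonasson, Mixing times for the interchange process, arXiv:1210.6916.
16. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
17. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.
18. A. Nachmias and Y. Peres, Critical random graphs: diameter and mixing time, *Ann. Probab.* 36 (2008); arXiv:math/0701316.
19. D. Nam and E. Nestoridi, Cutoff for the cyclic adjacent transposition shuffle, arXiv:1805.10508.
20. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
21. A. Rényi and G. Szekeres, On the height of trees, *J. Austral. Math. Soc.* 7 (1967).
22. D. B. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, *Ann. Appl. Probab.* 14 (2004).

**Note to §4.4.** The limit law in [21] shows that, for every $\eta>0$, a uniform tree has diameter at most $\eta\sqrt n$ with probability bounded away from zero as $n\to\infty$. On that event, (1) and Lemma 1 give $\hat\tau\le\lceil40\eta\,n^{5/2}\log n\rceil$. So no fixed lower constant in (b) can hold with probability tending to one, and the statement must be read in probability, as in §1.
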